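\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\obs}{\mathrm{obs}}
\newcommand{\riv}{\mathrm{riv}}

\title{Minimal Sharing in Fair Division:\\ Linear Time and Tight Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of $m$ goods and bads is to be divided among $n$ agents with additive utilities. The division must be fair and fractionally Pareto-optimal, with as few sharings as possible. For fixed $n$, Sandomirskiy and Segal-Halevi solved this problem in time $O\big(3^{\binom n2 D}m^{\binom n2+2}\big)$, where the degree of degeneracy $D$ measures how aligned the valuations are. How much of this running time is necessary?

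The answer depends on the notion of fairness. For proportionality, we give an algorithm with running time $2^{O(n^2(D+1))}\cdot m$, which is \emph{linear in the number of objects for every number of agents}. For envy-freeness, the running time is $2^{O(n^2(D+1))}\cdot m^{n-1}$. Under the Exponential Time Hypothesis, the exponent $n^2(D+1)$ is optimal up to a constant factor for both notions. So is the exponent $n-1$ for envy-freeness, even on generic instances.
\end{abstract}

\section{Introduction.}\label{sec:intro}

How hard is it to divide an estate fairly while leaving as little as possible in joint ownership? Exact fairness may force some objects to be shared, and each shared object is a burden on its owners. \citet{SS} proposed to minimize the number of sharings subject to fractional Pareto-optimality (fPO) and to either proportionality (PROP) or envy-freeness (EF).

Their main result, Theorem~3.6, is stated in terms of the \emph{degree of degeneracy} $D$: any two agents have the same value ratio on at most $D+1$ objects. For a fixed number $n$ of agents and $m$ objects, they find an optimal allocation in
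\begin{equation}\label{eq:old}
O\Big(3^{\binom n2 D}\cdot m^{\binom n2+2}\Big)
\end{equation}
operations. They also prove NP-hardness when $D$ grows as a power of $m$. Their algorithm lists all consumption graphs of fPO allocations, and they ask whether a search that skips parts of the Pareto frontier can lower the exponent. We answer this question for both fairness notions.

\paragraph{The results.}
Put $\tau=\binom n2(D+1)$; for generic valuations one can take $\tau=n-1$. The following bounds hold for any mixture of goods and bads (Theorem~\ref{thm:upper}).
\begin{itemize}
\item For proportionality, sharing can be minimized in $2^{\tau}(n\tau)^{O(n)}\cdot m$ operations. The exponent of $m$ no longer depends on $n$.
\item For envy-freeness, sharing can be minimized in $2^{\tau}(n\tau)^{O(n)}\cdot m^{n-1}$ operations.
\end{itemize}
For example, with five agents and $D=0$, the bound \eqref{eq:old} is $O(m^{12})$, while ours are $O(m)$ and $O(m^4)$. Under the Exponential Time Hypothesis (ETH), we prove matching lower bounds (Theorem~\ref{thm:lower}).
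\begin{itemize}
\item For both notions, a factor $2^{\Omega(n^2(D+1))}$ is unavoidable. This holds when $n$ is fixed and also when $D$ is bounded, even by $0$.
\item For fixed $n$, polynomial time is possible for $D=O(\log m)$ and impossible for $D=\omega(\log m)$. This closes the gap between $\log m$ and powers of $m$.
\item For envy-freeness, the degree of the polynomial must be $\Omega(n)$, even for generic valuations.
\end{itemize}
The two fairness notions, which \eqref{eq:old} treats alike, thus have different complexity. With parameter $n+D$, the problem is fixed-parameter tractable for PROP and W[1]-hard for EF. Our lower bounds are tight up to constant factors in the exponents; we do not determine those constants.

\paragraph{Our methods.}
Every fPO allocation maximizes a weighted sum of utilities, so we search in the space of weights. We first guess which agents are allowed to share with each other. Once this is fixed, \emph{the weight vectors that support a proportional allocation are closed under coordinatewise minimum} (Lemma~\ref{lem:glue}). This is so despite ties, indivisibilities, and mixed signs. As a consequence, a local test at a weight vector shows which weights are too small, and the search becomes a monotone fixed-point problem. We solve it by combining the prune-and-search method of \citet{Megiddo} with the dimension-by-dimension search for Tarski fixed points \citep{DQY}.

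Envy-freeness lacks this monotonicity: an agent who watches the bundle of another can impose an upper bound on its value. We use this to encode the $k$-SUM problem with $k+3$ agents. The EF algorithm is a straightforward sweep over a hyperplane arrangement, and the main new point for EF is the lower bound.

\paragraph{Structure of the paper.}
\textbf{Section~\ref{sec:model}} fixes the notation and recalls the facts that we use. \textbf{Section~\ref{sec:main}} states the main results, presents both algorithms, and proves the lower bound for envy-freeness. \textbf{Section~\ref{sec:related}} discusses related work, and \textbf{Section~\ref{sec:future}} lists open problems. The other reductions are in \textbf{Appendices~\ref{app:deg}} and~\textbf{\ref{app:vc}}.

\section{Preliminaries.}\label{sec:model}

\subsection{Agents, Objects and Allocations.}
The agents are $[n]=\{1,\dots,n\}$, with $n\ge2$, and the objects are $[m]$. Agent $i$ values object $o$ at $v_{i,o}\in\mathbb R$. An object is a \emph{good}, a \emph{bad}, or \emph{neutral} according to whether $\max_i v_{i,o}$ is positive, negative, or zero. It is a \emph{pure good} if all its values are positive.

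An \emph{allocation} is a matrix $\bz\ge0$ with $\sum_i z_{i,o}=1$ for each $o$. Agent $i$ \emph{consumes} $o$ if $z_{i,o}>0$, and these pairs $(i,o)$ form the \emph{consumption graph}. The value of the bundle of $j$ to agent $i$ is $u_i(\bz_j)=\sum_o v_{i,o}z_{j,o}$. The \emph{number of sharings} is the number of edges of the consumption graph minus $m$.

In upper bounds we count arithmetic operations and comparisons. On rational inputs, all numbers that arise have polynomial length. In lower bounds, $|I|$ denotes the binary length of the instance.

\subsection{Fairness and Efficiency.}
An allocation is \emph{proportional} if $u_i(\bz_i)\ge t_i:=\frac1n\sum_o v_{i,o}$ for all $i$. It is \emph{envy-free} if $u_i(\bz_i)\ge u_i(\bz_j)$ for all $i,j$. EF implies PROP, and the two coincide for $n=2$. An allocation is \emph{fPO} if no allocation makes some agent better off and none worse off.

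A \emph{weight vector} is a vector $\lambda\in\mathbb R^n_{>0}$. The \emph{winners} of $o$ at $\lambda$ are
\[
N_\lambda(o)=\{i:\ \lambda_iv_{i,o}\ge\lambda_jv_{j,o}\text{ for all }j\}.
\]
An object with several winners is \emph{tied}. We say that $\lambda$ \emph{supports} $\bz$ if each object is consumed only by its winners. Equivalently, $\bz$ maximizes $\sum_i\lambda_iu_i(\bz_i)$.

\begin{lemma}[{\citealp[Lemmas 2.3 and 2.5, Corollary 2.6]{SS}}]\label{lem:known}\leavevmode

(a) An allocation is fPO if and only if some weight vector supports it.

(b) For every allocation there is one with at most $n-1$ sharings in which no agent is worse off.

(c) There is an envy-free fPO allocation with at most $n-1$ sharings.
\end{lemma}

\subsection{Degeneracy and Ties.}
The \emph{degree of degeneracy} is the least integer $D\ge0$ such that $|\{o:v_{i,o}=r\,v_{j,o}\}|\le D+1$ for all $i\ne j$ and all $r>0$. A \emph{cycle identity} is an equation
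\[
\prod_{l=1}^k v_{i_l,o_l}=\prod_{l=1}^k v_{i_{l+1},o_l}\qquad(k\ge2,\ i_{k+1}=i_1)
\]
with distinct agents $i_1,\dots,i_k$ and distinct objects $o_1,\dots,o_k$. We call $\bv$ \emph{generic} if it has no zero entry and satisfies no cycle identity. Almost all matrices are generic, and generic matrices have $D=0$. We set
\[
\tau=n-1\ \text{ for generic }\bv,\qquad \tau=\tbinom n2(D+1)\ \text{ otherwise.}
\]
Throughout, $K$ stands for a quantity of the form $2^\tau(n\tau)^{O(n)}$. Thus $K=2^{O(n^2(D+1))}$, and $K=n^{O(n)}$ for generic instances.

\begin{lemma}\label{lem:local}
(a) For every $\lambda$, we have $\sum_o(|N_\lambda(o)|-1)\le\tau$.

(b) Suppose we are given the tied objects at $\lambda$ with their winners, and the value to each agent $i$ of the untied objects won by each agent $j$. Fix at most $n^2$ weak linear inequalities in the numbers $u_i(\bz_j)$. In $K$ operations we can go through all consumption graphs that use only winners and have at most $n-1$ sharings, and find for each one an allocation within that graph satisfying the inequalities, if there is any.
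\end{lemma}

\begin{proof}
(a) Two agents are joint winners of at most $D+1$ objects, and $|N_\lambda(o)|-1\le\binom{|N_\lambda(o)|}{2}$. For generic $\bv$, the graph joining objects to their winners is a forest, since a cycle would give a cycle identity. It therefore has at most $m+n-1$ edges.

(b) Choose one consumer for each tied object, in at most $\prod_o|N_\lambda(o)|\le2^\tau$ ways. Then add at most $n-1$ further edges, in at most $(2\tau+1)^{n-1}$ ways. What remains is a bounded linear system with at most $2(n-1)$ variables and $O(n^2)$ constraints. Trying all its potential vertices takes $n^{O(n)}$ operations.
\end{proof}

\section{The Complexity of Minimizing the Sharing.}\label{sec:main}

\subsection{Warm-up: Two Agents, Pure Goods.}
Let $n=2$ and $D=0$, and suppose all objects are pure goods. An fPO allocation without sharing gives agent~1 the goods whose ratio $v_{1,o}/v_{2,o}$ exceeds some cutoff. Try the median ratio as the cutoff. If agent~1 gets less than $t_1$, all higher cutoffs fail too. If agent~2 gets less than $t_2$, all lower cutoffs fail. So either we are done, or we learn who must own half of the goods, and we keep only the total value of that half. Medians take linear time \citep{BFPRT}, so the whole search costs $O(m)$.

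With more agents, a cutoff fixes one ratio of weights and leaves the others free. Ties and sharing also blur what it means for an agent to get too little. We show that a search by medians is possible nevertheless.

\subsection{Main Results: $n$ Agents, Mixed Valuations, Any Degeneracy.}

\begin{theorem}\label{thm:upper}
Consider an instance with $n$ agents and any mixture of goods and bads.

(a) An allocation with the fewest sharings among the proportional fPO allocations can be computed in $2^\tau(n\tau)^{O(n)}\cdot m$ operations.

(b) An allocation with the fewest sharings among the envy-free fPO allocations can be computed in $2^\tau(n\tau)^{O(n)}\cdot m^{n-1}$ operations.
\end{theorem}

We use ETH in the following form, which is equivalent to the usual one by the Sparsification Lemma \citep{IPZ}: for some $\delta>0$, satisfiability of 3-CNF formulas with $q$ clauses cannot be decided in time $O(2^{\delta q})$.

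\begin{theorem}\label{thm:lower}
Consider the problem of deciding whether an instance with pure goods has a fair fPO allocation without sharing. Under ETH, there is $\gamma>0$ such that the following hold.

(a) For either fairness notion, no algorithm runs in time $2^{\gamma n^2(D+1)}|I|^{O(1)}$. This remains true for each fixed $n\ge2$, and also if $D$ denotes any fixed upper bound on the degeneracy.

(b) For either fairness notion, each fixed $n\ge2$, and each function $g(m)=\omega(\log m)$, no algorithm runs in polynomial time on the instances with $D\le g(m)$.

(c) For envy-freeness and each sufficiently large fixed $n$, no algorithm runs in time $O(|I|^{\gamma n})$, even on generic instances.

\noindent The last statement needs no hypothesis.

(d) On generic instances with pure goods, the problem for envy-freeness is W[1]-hard with parameter $n$. On the same class, minimizing the number of sharings for proportionality is NP-hard when $n$ is part of the input.
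\end{theorem}

We prove Theorem~\ref{thm:upper}(a) in Subsections~\ref{sub:structure} and~\ref{sub:search}. All claims specific to envy-freeness are proved in Subsection~\ref{sub:ef}. Theorem~\ref{thm:lower}(a) and~(b) are proved in Appendix~\ref{app:deg}, and the second half of~(d) in Appendix~\ref{app:vc}.

\subsection{Proportionality: The Structure of Feasible Weights.}\label{sub:structure}

First compute the thresholds $t_i$. Then give each neutral object to one agent who values it at zero. In an fPO allocation such an object adds nothing to anyone's own utility, so this is no loss. We may therefore assume that there is at least one object and that every object is a good or a bad.

Let $\Pi$ be a partition of the agents into \emph{teams}. An allocation is \emph{admissible for $\lambda$} if it is supported by $\lambda$ and the consumers of each object belong to a single team. It \emph{satisfies} agent $i$ if $u_i(\bz_i)\ge t_i$. We call $\lambda$ \emph{feasible} if some allocation admissible for $\lambda$ satisfies everyone.

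Apply Lemma~\ref{lem:known}(b) to each team and the objects that it consumes. No utility decreases, so the weighted welfare stays maximal. This shows:
\begin{equation}\label{eq:teams}
\parbox{0.85\textwidth}{every allocation admissible for $\lambda$ can be replaced by an admissible one with at most $n-|\Pi|$ sharings in which no agent is worse off.}
\end{equation}

\begin{proposition}\label{prop:feasible}
Given $\Pi$, one can find a feasible weight vector, or report that there is none, in $K\cdot m$ operations.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Apply the proposition to each of the at most $n^n$ partitions. Let $\Pi$ have the most teams among those with a feasible vector $\lambda$. By \eqref{eq:teams}, $\lambda$ supports a proportional allocation with at most $n-|\Pi|$ sharings, and Lemma~\ref{lem:local} finds one.

Conversely, take a proportional fPO allocation with $s$ sharings. Join the consumers of each object by a path. The resulting graph on the agents has at most $s$ edges, and hence at least $n-s$ components. With these components as teams, any supporting vector is feasible. Therefore $|\Pi|\ge n-s$.
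\end{proof}

From now on $\Pi$ is fixed. We write $\wedge$ and $\vee$ for the coordinatewise minimum and maximum. The algorithm rests on the following lemma.

\begin{lemma}[Gluing]\label{lem:glue}
Let $\bz$ be admissible for $\lambda$ and $\bz'$ be admissible for $\mu$. Put $A=\{i:\lambda_i\le\mu_i\}$. Then some allocation admissible for $\nu=\lambda\wedge\mu$ gives every $i\in A$ at least $u_i(\bz_i)$, and every $i\notin A$ at least $u_i(\bz'_i)$.
\end{lemma}

\begin{proof}
Call $z_{i,o}$ the \emph{reference share} of $i$ if $i\in A$, and $z'_{i,o}$ otherwise. We allocate the objects one at a time, so that each agent likes her share at least as much as her reference share.

Let $o$ be a good. Suppose that $i\in A$ consumes $o$ in $\bz$. Then $v_{i,o}>0$, and $\nu_jv_{j,o}\le\lambda_jv_{j,o}\le\lambda_iv_{i,o}=\nu_iv_{i,o}$ for all $j$ with $v_{j,o}>0$. Hence $i\in N_\nu(o)$. Likewise, any $j\notin A$ who consumes $o$ in $\bz'$ lies in $N_\nu(o)$. Two such agents $i$ and $j$ cannot both exist, since then
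\[
\lambda_iv_{i,o}\ge\lambda_jv_{j,o}>\mu_jv_{j,o}\ge\mu_iv_{i,o}\ge\lambda_iv_{i,o}.
\]
So the positive reference shares all come from one of the two allocations. They sum to at most $1$ and belong to winners at $\nu$ from a single team. Hand them out and give the remainder to one of these agents. If there are none, give $o$ to any winner at $\nu$.

Let $o$ be a bad, and put $p=\max_i\lambda_iv_{i,o}$ and $p'=\max_i\mu_iv_{i,o}$. All values of $o$ are negative, so $\max_i\nu_iv_{i,o}=\max(p,p')$. Suppose that $p\ge p'$. Each consumer $i$ of $o$ in $\bz$ has $\mu_iv_{i,o}\le p=\lambda_iv_{i,o}$, so $i\in A$ and $i\in N_\nu(o)$. Allocate $o$ as in $\bz$. The agents in $A$ get their reference shares, and the others get none of the bad. If $p<p'$, each consumer $i$ in $\bz'$ has $\lambda_iv_{i,o}<\mu_iv_{i,o}$, so $i\notin A$ and $i\in N_\nu(o)$. Allocate $o$ as in $\bz'$.
\end{proof}

We now identify the agents whose weights are too small. For $R\subseteq[n]$, let $\lambda[R,\varepsilon]$ be the vector obtained by multiplying the weights in $R$ by $1+\varepsilon$. Write $T^c=[n]\setminus T$.

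\begin{definition}
A set $T$ of agents is \emph{secure} at $\lambda$ if there is a \emph{witness} $\mu\ge\lambda$ such that $T=\{i:\mu_i=\lambda_i\}$ and some allocation admissible for $\mu$ satisfies all of $T$. Let $T(\lambda)$ be the union of all secure sets.
\end{definition}

\begin{lemma}\label{lem:secure}
(a) The set $T(\lambda)$ is secure. In particular, $\lambda$ is feasible if and only if $T(\lambda)=[n]$.

(b) If $i\notin T(\lambda)$ and $i$ minimizes $\mu_j/\lambda_j$ over $j$, then $i\notin T(\mu)$.

(c) The set $T(\lambda)$ depends only on the sets $N_\lambda(o)$. It can be computed in $K$ operations from the tied objects and each agent's value for the untied objects that she wins.

(d) If $R\supseteq T(\lambda)^c$, then $T(\lambda[R,\varepsilon])\subseteq T(\lambda)$ for all small $\varepsilon>0$.
\end{lemma}

\begin{proof}
(a) The empty set is secure. Let $\mu,\mu'$ be witnesses for $T,T'$. The vector $\mu\wedge\mu'$ agrees with $\lambda$ exactly on $T\cup T'$. We have $\mu_i\le\mu'_i$ on $T$ and $\mu'_i<\mu_i$ on $T'\setminus T$. By Lemma~\ref{lem:glue}, $\mu\wedge\mu'$ is a witness for $T\cup T'$.

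(b) All our notions are invariant under scaling, so assume $\mu\ge\lambda$ and $\mu_i=\lambda_i$. Suppose that $i$ belongs to a set $T$ that is secure at $\mu$, with witness $\mu'$. Then $\{j:\mu'_j=\lambda_j\}$ is a subset of $T$ containing $i$. It is secure at $\lambda$ with the same witness, a contradiction.

(c) For small $\delta>0$ and all $\nu$ with $\lambda\le\nu\le(1+\delta)\lambda$, non-winners at $\lambda$ remain non-winners at $\nu$. Hence
\begin{equation}\label{eq:near}
\parbox{0.85\textwidth}{$N_\nu(o)$ consists of the members of $N_\lambda(o)$ with the largest ratio $\nu_i/\lambda_i$ if $o$ is a good, and with the smallest ratio if $o$ is a bad.}
\end{equation}
If $\mu$ is a witness for $T$, then $\lambda[T^c,\delta]\le\mu$ for small $\delta$. Gluing $\mu$ with $\lambda[T^c,\delta]$ shows that the latter vector is also a witness. By \eqref{eq:near}, its winners are determined by $T$ and the sets $N_\lambda(o)$. So each of the $2^n$ sets $T$ can be tested using \eqref{eq:teams} and Lemma~\ref{lem:local}.

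(d) Let $T=T(\lambda)$, and let $\mu=\lambda[T^c,\delta]$ be its witness, with $\delta$ as in \eqref{eq:near}. Take $0<\varepsilon<\delta$. Let $T'=T(\lambda[R,\varepsilon])$ have witness $\mu'$, and put $\nu=\mu\wedge\mu'$ and $S=T\cup T'$. Since $T^c\subseteq R$,
\[
\frac{\nu_i}{\lambda_i}=1\ \text{ on }T,\qquad
\frac{\nu_i}{\lambda_i}=1+\varepsilon\ \text{ on }T'\setminus T,\qquad
1+\varepsilon<\frac{\nu_i}{\lambda_i}\le1+\delta\ \text{ on }S^c.
\]
Moreover, $\mu_i\le\mu'_i$ on $T$ and $\mu'_i<\mu_i$ on $T'\setminus T$. By Lemma~\ref{lem:glue}, some allocation admissible for $\nu$ satisfies all of $S$. Every ratio $\nu_i/\lambda_i$ outside $S$ exceeds every ratio in $S$. So \eqref{eq:near} gives $N_\nu(o)\subseteq N_{\lambda[S^c,\delta]}(o)$ for all $o$. Thus $S$ is secure at $\lambda$, and $T'\subseteq T$.
\end{proof}

To keep the search bounded, let $\rho$ be twice the largest ratio between two nonzero numbers $|v_{i,o}|$, and put $L=\rho^{n-1}$. Sort the coordinates of any weight vector. If two consecutive weights differ by a factor larger than $\rho$, shrink that factor to $\rho$ by scaling all the larger weights together. This changes no set of winners. So if a feasible vector exists, there is one with all ratios at most $L$.

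Call agent $i$ \emph{flagged} at $\lambda$ if $i\notin T(\lambda)$, or if $L\lambda_i<\lambda_j$ for some $j$. The \emph{breakpoints} of a pair $i<j$ are the numbers $v_{j,o}/v_{i,o}$ over the objects with $v_{i,o}v_{j,o}>0$, counted with multiplicity, together with $L^{\pm1}$ and $(2L)^{\pm1}$. Two weight vectors lie in the same \emph{cell} if, for every pair, their ratios $\lambda_i/\lambda_j$ compare in the same way ($<$, $=$, or $>$) with every breakpoint of that pair. Lemma~\ref{lem:secure} gives the following four properties, which are all that the search uses.
\begin{itemize}
\item[(F1)] A vector with no flagged agent is feasible. If a feasible vector exists, then some vector has no flagged agent.
\item[(F2)] If $i$ is flagged at $\lambda$ and minimizes $\mu_j/\lambda_j$ over $j$, then $i$ is flagged at $\mu$.
\item[(F3)] If $R$ contains all agents flagged at $\lambda$, then they remain flagged at $\lambda[R,\varepsilon]$ for all small $\varepsilon>0$.
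\item[(F4)] The set of flagged agents is constant on each cell. It can be computed in $K$ operations from $\lambda$ and the data in Lemma~\ref{lem:secure}(c).
\end{itemize}
If \emph{every} agent is flagged at some vector, then by (F2) every vector has a flagged agent, and by (F1) no feasible vector exists. It therefore suffices to find a vector at which either nobody or everybody is flagged.

\subsection{Proportionality: The Linear-Time Search.}\label{sub:search}

The search fixes ratios of weights one at a time. Agents whose relative weights have been fixed form a \emph{block}. Blocks are unrelated to teams.

A \emph{region} $(P,\BB)$ consists of a partition $\BB$ of the agents into blocks and a nonempty set $P$ of weight vectors. The set $P$ is defined by one inequality $\lambda_i\ge\ell_{ij}\lambda_j$ or $\lambda_i>\ell_{ij}\lambda_j$, with $\ell_{ij}>0$, for each ordered pair of agents. We require the ratios within each block to be constant on $P$. Such a set is convex and closed under scaling, $\wedge$, and $\vee$.

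A block is \emph{flagged} if it contains a flagged agent. A vector is \emph{terminal} for $\BB$ if either no block or every block is flagged at it.

\begin{definition}
A region $(P,\BB)$ is a \emph{trap} if all its inequalities are weak and the following holds. For every $\lambda\in P$ and every union $R$ of blocks that contains all agents flagged at $\lambda$, we have $\lambda[R,\varepsilon]\in P$ for all small $\varepsilon>0$.
\end{definition}

The set $P_0=\{\lambda:2L\lambda_i\ge\lambda_j\text{ for all }i,j\}$, with singleton blocks, is a trap. Indeed, whenever $2L\lambda_i=\lambda_j$, agent $i$ is flagged.

\begin{lemma}\label{lem:trap}
Every trap $(P,\BB)$ contains a terminal vector.
\end{lemma}

\begin{proof}
Let $B_1$ be the block of agent $1$. The set $P_1=\{\lambda\in P:\lambda_1=1\}$ is compact and closed under $\wedge$ and $\vee$. Let $X$ be the set of points of $P_1$ at which all blocks other than $B_1$ are flagged.

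The least element $\lambda$ of $P_1$ lies in $X$. Otherwise some block $B\ne B_1$ is unflagged, and $\lambda[B^c,\varepsilon]/(1+\varepsilon)$ is a smaller element of $P_1$.

Let $x,w\in P$. On each block, $x\vee w$ coincides with $x$ or with $w$, and by (F2) it inherits the flags of that vector on that block. Hence $X$ is closed under $\vee$. Its coordinatewise supremum $\bar x\in P_1$ is therefore a limit of points of $X$.

If nobody is flagged at $\bar x$, we are done. Otherwise let $R$ be the union of the blocks flagged at $\bar x$. By (F3) and the definition of a trap, for small $\varepsilon>0$ the vector
\[
w=\bar x[R,\varepsilon]\,/\,(1+\varepsilon/2)
\]
lies in $P$, and all blocks in $R$ are flagged at $w$. Choose $x\in X$ with $x\ge\bar x/(1+\varepsilon/2)$, and put $y=x\vee w\in P$. Then $y=w>\bar x$ on $R$, and $y=x$ outside $R$. So all blocks in $R$ are flagged at $y$, as are all blocks outside $R$ except possibly $B_1$. If $B_1\not\subseteq R$, then $y\in X$, contradicting the choice of $\bar x$. Hence $B_1\subseteq R$, and $y$ is terminal.
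\end{proof}

For a weight vector $y$ and an agent $b$, put
\[
S_b(y)=\{\lambda:\ \lambda_a/\lambda_b\ge y_a/y_b\text{ for all }a\}.
\]

\begin{lemma}\label{lem:cut}
Let $(Q,\BB)$ be a trap.

(a) If $Q\cap\{\lambda_i=r\lambda_j\}$ is nonempty, it is a trap once the blocks of $i$ and $j$ are merged.

(b) Let $y$ have the same ratios within blocks as the points of $Q$. Suppose that all blocks other than the block of $b$ are flagged at $y$. If $Q\cap S_b(y)$ is nonempty, it is a trap with blocks $\BB$.
\end{lemma}

\begin{proof}
(a) A union of the new blocks is a union of old blocks, and raising it preserves $\lambda_i/\lambda_j$.

(b) Let $\lambda\in Q\cap S_b(y)$, and let $R$ be a union of blocks containing all agents flagged at $\lambda$. We check the inequality $\lambda_a/\lambda_b\ge y_a/y_b$ at $\lambda[R,\varepsilon]$. It survives if it is strict at $\lambda$, or if $a$ and $b$ lie in the same block. In the remaining case, all agents in the block of $a$ minimize $\lambda_j/y_j$. By (F2), this block is flagged at $\lambda$. Hence $a\in R$, and the ratio $\lambda_a/\lambda_b$ does not decrease.
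\end{proof}

Cutting repeatedly with sets $S_b(y)$ could produce very long numbers. We avoid this by cutting with a whole cell at once, which introduces strict inequalities. Call a region $(P,\BB)$ \emph{sound} if each point of $P$ lies in a trap $(Q,\BB)$ with $Q\subseteq P$. A sound region contains a terminal vector by Lemma~\ref{lem:trap}.

The \emph{range} of a pair $i<j$ is the interval of values of $\lambda_i/\lambda_j$ on $P$. Its endpoints are computed by the multiplicative Floyd--Warshall algorithm. A breakpoint is \emph{live} if it lies in the interior of the range of its pair. Pairs within a block have no live breakpoints.

\begin{proof}[Proof of Proposition~\ref{prop:feasible}]
The following procedure returns a terminal vector of a sound region. We call it on $P_0$ with singleton blocks. As noted after (F4), its output settles the problem.

\medskip\noindent\textsc{Search}$(P,\BB)$.
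\begin{enumerate}
\item While there are live breakpoints, perform a \emph{round}. In a round, take the pairs $i<j$ in turn, and do the following for each pair that still has live breakpoints.
\begin{enumerate}
\item Let $r$ be the median of its live breakpoints. Call \textsc{Search} on $P\cap\{\lambda_i=r\lambda_j\}$, with the blocks of $i$ and $j$ merged. Let $y$ be the result.
\item If $y$ is terminal for $\BB$, return $y$.
\item Otherwise exactly one block of $\BB$ is unflagged at $y$, and it contains an agent $b\in\{i,j\}$. Let $C$ be the cell of $y$. Replace $P$ by $P\cap\bigcup_{y'\in C}S_b(y')$.
\end{enumerate}
\item When no live breakpoint remains, test one representative of each face of the closure of $P$. Return one that lies in $P$ and is terminal.
\end{enumerate}

\emph{Step 1 preserves soundness.} The slice in Step~1(a) is nonempty because $r$ is live, and it is sound by Lemma~\ref{lem:cut}(a). Consider Step~1(c). Blocks are only ever merged at breakpoints, so all points of $C$ have the same ratios within blocks as $y$. By (F4), they also have the same flags. Hence the new set $P$, which contains $y$, is a union of traps by Lemma~\ref{lem:cut}(b).

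The new set is also a region. Put $c_a=\inf_{y'\in C}y'_a/y'_b$. The cell $C$ is relatively open and closed under scaling and $\wedge$. It follows that $\bigcup_{y'\in C}S_b(y')$ is defined by one inequality for each $a$: namely $\lambda_a\ge c_a\lambda_b$ if $y'_a/y'_b$ is constant on $C$, and $\lambda_a>c_a\lambda_b$ otherwise. The number $c_a$ is obtained by Floyd--Warshall from the breakpoints nearest to the ratios of $y$. It is a product of at most $n-1$ breakpoints or their reciprocals. So every coefficient that we store has polynomial length.

Since $y'_i/y'_j=r$ throughout $C$, the new range of the pair $i,j$ lies on one side of $r$. Ranges only shrink, so each round removes at least half of the live breakpoints.

\emph{Step 2 succeeds.} Describe the closure of $P$ by the inequalities $\lambda_i\ge\bar\ell_{ij}\lambda_j$, where $\bar\ell_{ij}=\inf_P\lambda_i/\lambda_j$. Suppose that two of its points make the same inequalities tight. Then both or neither lie in $P$. As there are no live breakpoints, they also lie in the same cell. Since $P$ contains a terminal vector, it suffices to test one point for each possible set of tight inequalities.

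Such a set, viewed as a graph on the agents, is determined by a spanning forest. So we try every choice of at most $n-1$ inequalities, which gives $n^{O(n)}$ choices, and consider the face $F$ on which they are tight. If $F$ is nonempty, compute for each $a$ its least element with $\lambda_a=1$, again by Floyd--Warshall. An inequality $\lambda_a\ge\bar\ell_{ab}\lambda_b$ that is strict somewhere on $F$ is strict at this element. The sum of these $n$ elements therefore makes tight exactly the inequalities that are tight on all of $F$. We use it as the representative. Its coordinates have polynomial length.

\emph{Running time.} Call an object \emph{active} if one of its breakpoints lies in the closure of the corresponding range. An inactive object has the same unique winner throughout $P$. Each call stores:
\begin{itemize}
\item the list of active objects;
\item each agent's total value for the inactive objects that she wins;
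\item for each pair, the nearest breakpoint on each side outside the closed range.
\end{itemize}
Suppose that there are $M$ live breakpoints. Each endpoint of a range is a breakpoint of at most $D+1$ objects, so at most $M+n^2(D+1)$ objects are active. Note that $D+1\le\tau$. Apart from the recursive call, one pass through Steps~1(a)--(c) thus takes at most $K(M+1)$ operations. This includes finding the median, preparing the data for the call, computing the flags and the cell, and updating the stored data. Step~2 takes $K$ operations.

We claim that a call with $k$ blocks and $M$ live breakpoints takes at most $\kappa_k(M+1)$ operations, where $\kappa_1=K$ and $\kappa_k=4n^2(\kappa_{k-1}+K)+K$. A round that starts with $M'\ge1$ live breakpoints makes fewer than $n^2$ calls. Each has $k-1$ blocks and at most $M'$ live breakpoints. So the round costs at most $n^2(\kappa_{k-1}+K)(M'+1)$. Since $M'$ at least halves from round to round, the numbers $M'+1$ sum to at most $4M$. This proves the claim. Finally, $\kappa_n=n^{O(n)}K$, and initially $M\le n^2(m+4)$.
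\end{proof}

\subsection{Envy-Freeness.}\label{sub:ef}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
For $n=2$ this is part~(a), so let $n\ge3$. Here neutral objects are kept, since they may affect envy. For $i<j$, let $R_{ij}$ consist of the number $1$ and all ratios $v_{j,o}/v_{i,o}$ with $v_{i,o}v_{j,o}>0$. Sort these lists once. Given $\lambda$, join $i$ and $j$ if $\lambda_i/\lambda_j\in R_{ij}$. Call $\lambda$ \emph{rigid} if this graph is connected.

Every fPO allocation is supported by a rigid vector. To see this, take a supporting vector whose graph is disconnected, a component $S$, and agents $i\in S$ and $j\notin S$. Scale the weights in $S$ so that $\lambda_i/\lambda_j$ moves toward $1$, and stop when a new edge appears. All winners remain winners, and the number of components drops.

Up to scaling, a rigid vector is determined by a spanning tree and a ratio for each of its edges. For each of the $n^{n-2}$ trees, fix the ratios on all edges but one. There are at most $(m+1)^{n-2}$ ways to do so, and each leaves a one-parameter family of weight vectors. The parameter values at which the vector is rigid come from at most $n^2$ sorted lists of length at most $m+1$. Merge these lists and sweep through them, maintaining the data required by Lemma~\ref{lem:local}(b). Each list entry affects the winners of at most one object, so it costs $n^{O(1)}$ operations to process.

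At each rigid vector, apply Lemma~\ref{lem:local}(b) with the envy constraints, and keep the best allocation found. By Lemma~\ref{lem:known}(c), an optimal allocation has at most $n-1$ sharings, so its graph is examined. The total cost is $K\cdot m^{n-1}$.
\end{proof}

Our reductions leave most values free to vary in small intervals. The following device chooses them without creating coincidences. Distinct primes are used for the same purpose by \citet{GM}.

\begin{lemma}\label{lem:primes}
Suppose that some entries of a matrix are prescribed positive integers, and that each other entry is \emph{free} to be chosen in a given nonempty open interval of positive reals with rational endpoints. In polynomial time, one can choose the free entries so that no cycle identity involving a free entry holds.
\end{lemma}

\begin{proof}
Assign to the free entries $e$ distinct odd primes $p_e$ that divide no prescribed entry. These primes can be taken of polynomial size. Let $Z$ be their product. Set entry $e$ to $p_e(1+a_eZ)/2^s$. For a polynomially large $s$, an integer $a_e$ can be chosen so that this number lies in the required interval. The prime $p_e$ divides the numerator of entry $e$, and no other numerator or denominator. An entry involved in a cycle identity occurs on only one side, so the identity fails.
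\end{proof}

In the \emph{$k$-SUM} problem we are given $k$ lists of at most $N$ integers each and a target $\sigma$. The question is whether one can pick a number from each list so that the sum is $\sigma$.

\begin{proposition}\label{prop:ksum}
An instance of $k$-SUM can be transformed in polynomial time into a generic instance with $k+3$ agents and $O(kN)$ pure goods, which has an envy-free fPO allocation without sharing if and only if the answer is yes.
\end{proposition}

\begin{proof}
After sorting, shifting, and removing repetitions, list $i$ is $0=a_{i,0}<a_{i,1}<\dots<a_{i,N_i}$. Put $W=\sum_ia_{i,N_i}$. We may assume that $W\ge1$ and $0\le\sigma\le W$. Put $H=10NW$ and $w_{i,t}=a_{i,t}-a_{i,t-1}\ge1$.

The agents are $k$ \emph{selectors} $1,\dots,k$, a \emph{collector}, an \emph{observer}, and a \emph{rival}. There is an \emph{anchor} good $h_j$ for every agent $j$, and a \emph{list good} $o_{i,t}$ for every $i$ and $1\le t\le N_i$. The nonzero \emph{base values} are as follows.
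\begin{center}
\begin{tabular}{l|l}
selector $i$ & $h_i$: $H$;\quad $h_{\col}$: $1$;\quad each $o_{i,t}$ from her own list: $t\,w_{i,t}$\\
collector & $h_{\col}$: $H$;\quad $h_{\riv}$: $H+\sigma-\frac12$;\quad every $o_{i,t}$: $w_{i,t}$\\
observer & $h_{\obs}$: $2H+\sigma+\frac12$;\quad $h_{\col}$: $2H$;\quad every $o_{i,t}$: $w_{i,t}$\\
rival & $h_{\riv}$: $H$;\quad $h_{\col}$: $1$
\end{tabular}
\end{center}
Each actual value exceeds its base value by an amount in $(0,\eta)$, where $\eta=1/(10mH)$. The argument works for every such matrix, and Lemma~\ref{lem:primes} supplies a generic one.

\emph{From an allocation to a solution.} Take an envy-free allocation without sharing, supported by $\lambda$. The rival and each selector prefer their anchor to all other goods together, so they own their anchors. The collector must then own $h_{\col}$, or she would envy the rival. The observer must own $h_{\obs}$, or she would envy the collector.

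Suppose that an agent $j$ other than the collector owns $o_{i,t}$. Then
\[
\frac{v_{j,o_{i,t}}}{v_{\col,o_{i,t}}}\ \ge\ \frac{\lambda_{\col}}{\lambda_j}\ \ge\ \frac{v_{j,h_{\col}}}{v_{\col,h_{\col}}}.
\]
For the observer, the left side is below $1+\eta$ and the right side is above $2H/(H+\eta)$, which is impossible. For the rival or a selector $j\ne i$, the left side is below $\eta$ and the right side is above $1/(H+\eta)$, which is also impossible. So $o_{i,t}$ belongs to the collector or to selector $i$.

The ratio of selector $i$'s value for $o_{i,t}$ to the collector's lies in $\big(t/(1+\eta),\,t+\eta\big)$. It therefore increases strictly with $t$. Hence the collector owns a prefix $o_{i,1},\dots,o_{i,s_i}$ of each list. The total base value of these prefixes is the integer $\Sigma=\sum_ia_{i,s_i}$. The collector does not envy the rival, so $\Sigma+m\eta\ge\sigma-\frac12$. The observer does not envy the collector, so $\Sigma\le\sigma+\frac12+\eta$. Thus $\Sigma=\sigma$.

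\emph{From a solution to an allocation.} Suppose that $\sum_ia_{i,s_i}=\sigma$. Give everyone her anchor. Give $o_{i,t}$ to the collector if $t\le s_i$, and to selector $i$ otherwise.

The collector values her bundle above $H+\sigma$ and the rival's bundle below that. The observer values her bundle above $2H+\sigma+\frac12$ and the collector's bundle below $2H+\sigma+m\eta$. Every other bundle is worth less than $W+1$ to each of these two agents. The remaining agents own their anchors and envy nobody. So the allocation is envy-free.

It is supported by the weights
\[
\lambda_{\col}=1,\qquad\lambda_{\obs}=\tfrac14,\qquad\lambda_{\riv}=3,\qquad\lambda_i=\frac1{s_i+1/2}.
\]
Indeed, with the base values each good has its owner as the unique winner, by a margin of at least $1/(2N+1)$. The perturbation changes each weighted value by less than $3\eta$, which is below this margin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c) and the first half of (d)]
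We use standard reductions to $k$-SUM; see \citet{DF} and \citet{PW}.

A formula with $q$ clauses reduces to \textsc{Subset Sum} with $p=O(q)$ numbers of $O(q)$ bits; Appendix~\ref{app:deg} recalls how. Split the numbers into $k=n-3$ groups of nearly equal size, and list the subset sums of each group. This gives a $k$-SUM instance with $N\le2^{\lceil p/k\rceil}$. For fixed $n$, Proposition~\ref{prop:ksum} builds an instance $I$ in time $2^{O(p/k)}q^{O(1)}$, with absolute constants in the exponents. An algorithm with running time $O(|I|^{\gamma n})$ would then decide the formula in time $2^{O(\gamma q+q/k)}$ times a polynomial in $q$. For small $\gamma$ and large $n$, this contradicts ETH.

For W[1]-hardness, consider the problem of finding a clique of size $s$ in a graph on the vertex set $[V]$. Use numbers in base $2V+1$, with one digit for each ordered pair $(i,j)$ of distinct elements of $[s]$. For each $i$, form a list containing, for each vertex $x$, the number with digit $x$ in all positions $(i,j)$. For each $i<j$, form a list containing, for each ordered pair $(x,y)$ of adjacent vertices, the number with digits $V-x$ at $(i,j)$ and $V-y$ at $(j,i)$. No carries occur. So the target with all digits equal to $V$ is attainable exactly when the clique exists. Apply Proposition~\ref{prop:ksum} with $k=s+\binom s2$.
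\end{proof}

\section{Related Work.}\label{sec:related}

\subsection{Bounded Sharing.}
The problem, the parameter $D$, and the bound \eqref{eq:old} are due to \citet{SS}. \citet{MS} proved NP-hardness for envy-freeness with bounded degeneracy and an unbounded number of agents. That result does not rule out fixed-parameter tractability in $n$. \citet{BBS} studied bounded sharing without fPO, where the problem is hard already for a fixed number of agents with non-degenerate valuations. \citet{BT} classify the existence of envy-free allocations of indivisible goods that are also discretely Pareto-optimal or welfare-maximizing.

\subsection{Enumerating the Pareto Frontier.}
Enumeration is the usual way to compute fPO allocations for a fixed number of agents; see \citet{BS} and \citet{GM}. For example, \citet{GSW} search through at most $(m+1)^{\binom n2}$ fPO allocations of a perturbed instance. Hyperplane arrangements were applied to market equilibria by \citet{DK}, and \citet{IM} enumerate the vertices of an arrangement in the space of weights. Theorem~\ref{thm:upper}(b) is an application of this idea. All these methods have an exponent that grows with $n$. We know of no earlier algorithm for minimal sharing with an exponent independent of $n$, even for pure goods and zero sharings.

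\subsection{Lattices and Fixed Points.}
Closure of equilibrium prices under minimum is classical in matching markets \citep{DG}, and Lemma~\ref{lem:glue} is in the same spirit. It says that the feasible weights form a tropically convex set in the sense of \citet{DS}. Nested binary search for a fixed point of a monotone map is due to \citet{DQY}. Discarding a constant fraction of the input after a bounded number of lower-dimensional calls is the method of \citet{Megiddo} for linear programming. Our setting needs two further ingredients: the secure sets, which handle ties and sharing, and the traps, which make cuts found on a slice usable in the whole region.

\section{Extensions and Future Work.}\label{sec:future}
The proof of Theorem~\ref{thm:upper}(a) never uses the formula for $t_i$. It applies to arbitrary utility thresholds, such as weighted proportional shares or the values of initial endowments. If the thresholds cannot be met, no partition has a feasible vector, and the algorithm reports this.

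We leave the following questions open.
\begin{itemize}
\item What is the exact exponent of $m$ for envy-freeness? Under ETH, we place it between $\gamma n$ and $n-1$.
\item For generic instances and proportionality, can the factor $n^{O(n)}$ be reduced to $2^{O(n)}$?
\item For generic instances and unbounded $n$, can the existence of a proportional fPO allocation \emph{without} sharing be decided in polynomial time? Appendix~\ref{app:vc} does not exclude this. Lemma~\ref{lem:glue} suggests a connection with mean-payoff games, which are equivalent to tropical linear feasibility \citep{AGG}.
\end{itemize}

\appendix

\section{The Lower Bound in Terms of Degeneracy.}\label{app:deg}

\begin{proposition}\label{prop:deg}
There is a constant $c$ with the following property. Take either fairness notion, a 3-CNF formula with $q$ clauses, and integers $n\ge2$, $d\ge1$, $m$ with $n^2d\ge cq$ and $m\ge cq+n$. In time $m^{O(1)}$, one can construct an instance with $n$ agents, $m$ pure goods, and $D\le d-1$, which has a fair fPO allocation without sharing if and only if the formula is satisfiable.
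\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a) and (b)]
For fixed $n$, take the least admissible $d$. For a fixed bound $d-1$ on the degeneracy, take the least admissible $n$. In both cases $n^2d\le2cq$ for large $q$. With the least admissible $m$, this proves (a) for any $\gamma<\delta/(2c)$.

For (b), take the least admissible $d$ and $m=\lceil2^{\varepsilon q}\rceil$. Then $d-1\le g(m)$ for large $q$. A polynomial algorithm would decide the formula in time $2^{O(\varepsilon q)}$ for every $\varepsilon>0$, contradicting ETH.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:deg}]
\emph{Step 1: exact cover.} Replace each variable by copies linked by a cycle of implications \citep{Tovey}. Then each variable occurs at most three times, each clause has at most three literals, and the size is still $O(q)$. Let the universe $U$ consist of the variables, the clauses, and the occurrences of variables in clauses. Take the following sets:
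\begin{itemize}
\item for each variable and truth value, the variable together with the occurrences made false by that value;
\item for each occurrence $\omega$ in a clause $\Gamma$, the sets $\{\omega\}$ and $\{\omega,\Gamma\}$.
\end{itemize}
An exact cover exists if and only if the formula is satisfiable. There are $O(q)$ sets. Each has at most four elements, and each element lies in at least one and at most three sets.

Number the elements and put $w(S)=\sum_{u\in S}4^u$. No carries occur when these numbers are added in base $4$. So the exact covers are the subfamilies of total weight $\sum_{u\in U}4^u$. This is the \textsc{Subset Sum} instance used in Subsection~\ref{sub:ef}.

\emph{Step 2: an orientation problem.} Let $n\ge3$. We build a loopless multigraph on the vertices $1,\dots,n-1$ with $O(q)$ edges and at most $d$ edges between any two vertices. Its edges have positive integer weights $w_e$, with total $W$. Its vertices have integer demands $b_i\ge0$, also with total $W$. The formula will be satisfiable if and only if the demands can be \emph{met}: each edge is given to one of its ends, and vertex $i$ receives weight exactly $b_i$.

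If $n\le261$, join vertices $1$ and $2$ by one edge of weight $w(S)$ for each set $S$. Put $b_1=\sum_u4^u$ and $b_2=W-b_1$, and let all other demands be $0$. For large $c$, there are at most $d$ edges.

If $n\ge262$, start with a graph $G$ that has two vertices $u^+,u^-$ for each element and two vertices $S^+,S^-$ for each set. It has an edge $S^+S^-$ of weight $w(S)$ for each set, and edges $u^+S^+$ and $u^-S^-$ of weight $4^u$ whenever $u\in S$. The demands are $w(S)$ at $S^+$ and at $S^-$, $4^u$ at $u^+$, and $(\deg u-1)4^u$ at $u^-$. Here $\deg u$ is the number of sets containing $u$. The graph has maximum degree at most $5$ and $p=O(q)$ vertices.

We color $G$ with $k=n-1$ colors so that vertices at distance at most $3$ get different colors and at most $d$ edges join any two color classes. We do so greedily, as for harmonious colorings \citep{LM}, keeping each class of size at most $Z=\lceil4p/k\rceil$. For large $c$, we have $k^2d\ge400p$. When a vertex $x$ is colored, we exclude:
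\begin{itemize}
\item the at most $5+20+80=105$ colors used within distance $3$ of $x$;
\item the at most $p/Z\le k/4$ colors already used $Z$ times;
\item the colors already joined by $d$ edges to the color of some neighbor of $x$. There are at most $5\cdot5Z/d\le k/4+25$ of these.
\end{itemize}
Since $k>260$, some color remains. The colored neighbors of $x$ have distinct colors, so each pair of classes gains at most one edge. Now contract each color class to a vertex, adding up the demands.

Given an exact cover, we meet the demands as follows. For a chosen set $S$, give the edge $S^+S^-$ to $S^+$, each edge $u^+S^+$ to $u^+$, and each edge $u^-S^-$ to $S^-$. For an unchosen set, give each of these edges to its other end.

Conversely, suppose that the demands of the contracted graph are met. Fix $u$, and let $G_u$ be the subgraph formed by the edges whose weight contains $4^u$. Its vertices are $u^\pm$ and the $S^\pm$ with $u\in S$. They are pairwise within distance $3$, so they have distinct colors. All degrees in $G_u$ are at most $3$, so no carries occur in base $4$. Comparing digits shows that $u^+$, and each $S^+$ with $u\in S$, receives exactly one edge of $G_u$. Thus $S^+$ receives $S^+S^-$ if and only if $u^+$ receives $u^+S^+$, and this happens for exactly one $S$ containing $u$. The sets $S$ for which $S^+$ receives $S^+S^-$ therefore form an exact cover.

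\emph{Step 3: the valuations for $n\ge3$.} The agents are $0,1,\dots,n-1$. The goods are the edges of the multigraph, an anchor $h_i$ for each $i\ge1$, a special good $g$, and enough padding goods to reach $m$. Let $E_i$ be the total weight of the edges at $i$. Put $A=W+1$, $\eta=1/(8m)$, and
\[
\theta_i=A+b_i\ \text{ for EF},\qquad\theta_i=n(A+b_i)-A-E_i\ \text{ for PROP}.
\]
In both cases $\theta_i>1$. Both ends of an edge $e$ value it at exactly $w_e$. All other entries are free:
\begin{itemize}
\item agent $i\ge1$ values $h_i$ in $(A,A+\eta)$, $g$ in $(\theta_i-\frac12,\theta_i-\frac12+\eta)$, and every remaining good in $(0,\eta/2)$;
\item agent $0$ values $g$ in $(H,H+1)$, where $H=n+\max_i\theta_i$, and every other good in $(\eta/2,\eta)$.
\end{itemize}
Choose the free entries by Lemma~\ref{lem:primes}. Two agents then have the same ratio on two goods only if both goods are edges between them. So $D\le d-1$. In the PROP version, agent $i\ge1$ has total value between $n(A+b_i)-\frac12$ and $n(A+b_i)-\frac38$. Hence $A+b_i-\frac12<t_i<A+b_i$.

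Suppose that the demands can be met. Allocate the edges accordingly, give $h_i$ to $i$, and give $g$ and the padding to agent $0$. Equal weights support this allocation. Agent $0$ envies nobody, and each agent $i\ge1$ gets more than $A+b_i$. This proves fairness in the PROP version. In the EF version, agent $i$ values the bundle of agent $0$ below $A+b_i-\frac38$, and any other agent's bundle below $W+1=A$.

Conversely, in a fair allocation without sharing, agent $0$ owns $g$. Each agent $i\ge1$ has utility above $A+b_i-\frac12$: by proportionality in one version, and because she does not envy agent $0$ in the other. Her utility is at most $A+\frac18$ plus the weight of the edges at $i$ that she owns. That weight is an integer, so it is at least $b_i$. Since $\sum_ib_i=W$, the demands are met exactly.

\emph{Step 4: two agents.} Add two numbers to the \textsc{Subset Sum} instance in the usual way, to obtain an equivalent instance of \textsc{Partition}. For large $c$, it has at most $d$ numbers. Make them goods with identical values to both agents. For each agent, add one good that she values in $(\frac14,\frac14+\eta)$, where $\eta=1/(8m)$. Pad to $m$ goods, and let all unspecified values lie in $(0,\eta)$. By Lemma~\ref{lem:primes}, we can ensure $D\le d-1$.

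The added goods are worth less than $\frac12$ in total to each agent. So a fair allocation without sharing must split the numbers equally. Conversely, take an equal split and give each added good to an agent who values it most. Equal weights support this allocation, and it is envy-free because $m\eta<\frac14$.
\end{proof}

\section{Proportionality with Many Agents.}\label{app:vc}

\begin{proof}[Proof of the second half of Theorem~\ref{thm:lower}(d)]
We reduce from \textsc{Vertex Cover}. Let $(V,E)$ be a graph with at least three vertices and no isolated vertex, and let $\delta_x$ be the degree of $x$. The agents are $0$, two agents $a_x,b_x$ for each vertex, and an agent $c_e$ for each edge. Thus $n\ge7$. The goods are $g$, a good $g_x$ for each vertex, and a good $h_{x,e}$ for each $x\in e$. The nonzero base values are as follows.
\begin{itemize}
\item Agent $0$ values $g$ at $1$, and agent $b_x$ values $g_x$ at $1$.
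\item Agent $c_e$ values each of the two goods $h_{x,e}$ with $x\in e$ at $1$.
\item Agent $a_x$ values each $h_{x,e}$ at $1$, $g_x$ at $2\delta_x$, and $g$ at $n(\delta_x-\frac12)-3\delta_x>0$.
\end{itemize}
Add to every entry an amount in $(0,\eta)$, where $\eta=1/(4n^2m)$, and use Lemma~\ref{lem:primes} to make the matrix generic. The threshold of $a_x$ lies in $(\delta_x-\frac12,\delta_x)$. Every other threshold lies in $(\frac1n,\frac12)$. We show that the minimal number of sharings equals the minimal size of a vertex cover.

Take a proportional allocation with $s$ sharings. Since $m\eta<1/n$, agent $0$ consumes part of $g$, each $b_x$ consumes part of $g_x$, and each $c_e$ consumes part of some $h_{x,e}$. Let $X$ be the set of vertices $x$ such that $a_x$ consumes part of $g$ or of $g_x$. The goods $g$ and $g_x$ together account for at least $|X|$ sharings. For $x\notin X$, agent $a_x$ must consume part of every $h_{x,e}$, since otherwise she gets less than $\delta_x-\frac12$. So each edge $e$ with no end in $X$ accounts for a further sharing, on one of its goods $h_{x,e}$. Adding one end of each such edge to $X$ gives a vertex cover of size at most $s$.

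Conversely, let $X$ be a vertex cover. Give $g$ to agent $0$. For $x\in X$, split $g_x$ equally between $a_x$ and $b_x$, and give each $h_{x,e}$ to $c_e$. For $x\notin X$, give $g_x$ to $b_x$ and all the goods $h_{x,e}$ to $a_x$. This allocation is proportional and has $|X|$ sharings. It is supported by the weights
\[
\lambda_0=2n^2,\qquad\lambda_{c_e}=1,\qquad
\lambda_{a_x}=\begin{cases}1/2,&x\in X,\\2,&x\notin X,\end{cases}\qquad
\lambda_{b_x}=\lambda_{a_x}\frac{v_{a_x,g_x}}{v_{b_x,g_x}}.
\]
Indeed, among the agents with a nonzero base value for a good, its consumers have the largest weighted value, and that value is at least $1$. All weights are at most $2n^2$, so an agent with base value zero has weighted value below $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Akian et~al.(2012)]{AGG}
M.~Akian, S.~Gaubert, and A.~Guterman. Tropical polyhedra are equivalent to mean payoff games. \emph{International Journal of Algebra and Computation} 22(1), 2012.

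\bibitem[Bismuth et~al.(2024)]{BBS}
S.~Bismuth, I.~Bliznets, and E.~Segal-Halevi. Fair division with bounded sharing: binary and non-degenerate valuations. \emph{SAGT}, 2024. arXiv:1912.00459.

\bibitem[Blum et~al.(1973)]{BFPRT}
M.~Blum, R.~Floyd, V.~Pratt, R.~Rivest, and R.~Tarjan. Time bounds for selection. \emph{Journal of Computer and System Sciences} 7(4), 1973.

\bibitem[Br\^anzei and Sandomirskiy(2024)]{BS}
S.~Br\^anzei and F.~Sandomirskiy. Algorithms for competitive division of chores. \emph{Mathematics of Operations Research} 49(1), 2024.

\bibitem[Bu and Tao(2026)]{BT}
X.~Bu and B.~Tao. Fair and efficient allocations: decision problems in the gap of polynomial hierarchy. arXiv:2609.31849, 2026.

\bibitem[Dang et~al.(2020)]{DQY}
C.~Dang, Q.~Qi, and Y.~Ye. Computations and complexities of Tarski's fixed points and supermodular games. arXiv:2005.09836, 2020.

\bibitem[Demange and Gale(1985)]{DG}
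G.~Demange and D.~Gale. The strategy structure of two-sided matching markets. \emph{Econometrica} 53(4), 1985.

\bibitem[Devanur and Kannan(2008)]{DK}
N.~Devanur and R.~Kannan. Market equilibria in polynomial time for fixed number of goods or agents. \emph{FOCS}, 2008.

\bibitem[Develin and Sturmfels(2004)]{DS}
M.~Develin and B.~Sturmfels. Tropical convexity. \emph{Documenta Mathematica} 9, 2004.

\bibitem[Downey and Fellows(1995)]{DF}
R.~Downey and M.~Fellows. Fixed-parameter tractability and completeness II: on completeness for W[1]. \emph{Theoretical Computer Science} 141, 1995.

\bibitem[Garg and Murhekar(2022)]{GM}
J.~Garg and A.~Murhekar. Computing Pareto-optimal and almost envy-free allocations of indivisible goods. arXiv:2204.14229, 2022.

\bibitem[Garg et~al.(2026)]{GSW}
J.~Garg, E.~Sharma, and X.~Wu. Tight subsidy bounds for weighted proportional allocation of mixed manna. arXiv:2609.15208, 2026.

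\bibitem[Igarashi and Meunier(2025)]{IM}
A.~Igarashi and F.~Meunier. Fair and efficient allocation of indivisible items under category constraints. arXiv:2503.20260, 2025.

\bibitem[Impagliazzo et~al.(2001)]{IPZ}
R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{Journal of Computer and System Sciences} 63(4), 2001.

\bibitem[Lee and Mitchem(1987)]{LM}
S.-M.~Lee and J.~Mitchem. An upper bound for the harmonious chromatic number of a graph. \emph{Journal of Graph Theory} 11(4), 1987.

\bibitem[Megiddo(1984)]{Megiddo}
N.~Megiddo. Linear programming in linear time when the dimension is fixed. \emph{Journal of the ACM} 31(1), 1984.

\bibitem[Misra and Sethia(2021)]{MS}
N.~Misra and A.~Sethia. Fair division is hard even for amicable agents. \emph{SOFSEM}, 2021.

\bibitem[P\u{a}tra\c{s}cu and Williams(2010)]{PW}
M.~P\u{a}tra\c{s}cu and R.~Williams. On the possibility of faster SAT algorithms. \emph{SODA}, 2010.

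\bibitem[Sandomirskiy and Segal-Halevi(2022)]{SS}
F.~Sandomirskiy and E.~Segal-Halevi. Efficient fair division with minimal sharing. \emph{Operations Research} 70(3), 2022. Statement numbers refer to arXiv:1908.01669.

\bibitem[Tovey(1984)]{Tovey}
C.~Tovey. A simplified NP-complete satisfiability problem. \emph{Discrete Applied Mathematics} 8(1), 1984.

\end{thebibliography}

\end{document}
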